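\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bbm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\epf}{\hfill \rule {2mm}{3mm}\vskip10pt}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}

\begin{document}
\title[A Larson--Radford theorem for finite representation type]{A Larson--Radford Theorem for Hopf algebras of Finite Representation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16G60, 16G70}
\keywords{Finite representation type, pointed Hopf algebra, almost split sequence, antipode, coideal subalgebra, Green ring}

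\begin{abstract}
Let $H$ be a finite dimensional Hopf algebra of finite representation type over an algebraically closed field of characteristic zero. For $H$ pivotal and non-semisimple, we use almost split sequences to find a derivation $\partial$ with $\Tr(S^2\partial)\neq0$. We deduce, with no further assumption on $H$, that for every $S^2$-stable coideal subalgebra $N$ one of the algebras $N$ and $(H/HN^+)^*$ is semisimple. It follows that a Hopf algebra with a nontrivial skew-primitive element has finite representation type if and only if its dual does, and that a pointed Hopf algebra over an arbitrary finite group has finite representation type if and only if it is a group algebra or has rank one. Hence the Green rings computed by Wang, Li and Zhang are those of all non-semisimple pointed Hopf algebras of finite representation type. In particular the complexified stable Green algebra of such a Hopf algebra is bi-Frobenius, which answers their question.
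\end{abstract}

\maketitle

\section{\bf Introduction}

The Green ring of a finite dimensional Hopf algebra has finite rank exactly when the algebra has finite representation type. After the computations for Taft algebras and their generalizations in \cite{CVZ,LZ}, Wang, Li and Zhang determined the Green rings of the pointed Hopf algebras of rank one \cite{WLZ1,WLZ2}. At the end of \cite{WLZ1} they ask whether the complexified stable Green algebra of an arbitrary pointed Hopf algebra of finite representation type is bi-Frobenius, and in \cite{WLZ3} they give a sufficient condition. Behind their question lies a more basic one: which pointed Hopf algebras have finite representation type?

The available classification theorems treat the dual problem. Liu and Li \cite{LL} classified the pointed Hopf algebras with finitely many indecomposable \emph{comodules}, and Yu, Li and Liu \cite{YLL} extended this to Hopf algebras whose coradical is a Hopf subalgebra. These proofs use the Chevalley property of the comodule category, that is, the semisimplicity of tensor products of simple objects. For \emph{modules} over a pointed Hopf algebra this property fails already in rank one \cite{WLZ2}, and in the recent examples of Ng and Wang \cite{NW} it fails for both modules and comodules. Nor can one go through a list, since finite dimensional pointed Hopf algebras over non-abelian groups have not been classified.

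In this paper we obtain information on comodules from a hypothesis on modules. The model is the theorem of Larson and Radford \cite{LR1,LR2}: in characteristic zero, $H$ is semisimple if and only if $H^*$ is, if and only if $\Tr(S^2)\neq0$, if and only if $S^2=\mathrm{id}$. In finite representation type we find a substitute for $\Tr(S^2)$ that does not vanish. It yields three results.
\begin{itemize}
\item If $H$ is any Hopf algebra of finite representation type and $N$ is a non-semisimple $S^2$-stable right coideal subalgebra, then every $H$-module is a summand of one induced from $N$, and the coalgebra $H/HN^+$ is cosemisimple (Theorem \ref{main}).
\item If $H$ contains a nontrivial skew-primitive element, then $H$ has finite representation type if and only if $H^*$ does, and in that case $H^*$ is a Nakayama algebra (Theorem \ref{dual}).
\item A pointed Hopf algebra has finite representation type if and only if it is a group algebra or has rank one (Theorem \ref{pointed}).
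\end{itemize}
No Chevalley property and no information on Nichols algebras is needed for these statements. The second one carries a hypothesis, and we do not prove that finite representation type is self-dual for every Hopf algebra.

In Section 2, we grade $H$ by means of its Auslander--Reiten quiver. For the associated derivation $\partial$ we express $\Tr(S^2\partial)$ as a nonzero multiple of a sum of squared absolute values of quantum dimensions.

In Section 3, we show that the trace of $S^{-2}$ detects the semisimplicity of an $S^2$-stable right coideal subalgebra.

In Section 4, we factor $\Tr(S^2\partial)$ along a coideal subalgebra and prove the first result. As a consequence, a Hopf algebra of finite representation type is never an extension of two non-semisimple Hopf algebras.

In Section 5, we prove the duality theorem, and extend it to Hopf algebras whose coradical is a commutative Hopf subalgebra.

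In Section 6, we classify the pointed Hopf algebras of finite representation type and answer the question of \cite{WLZ1}.

The ground field $\kk$ is algebraically closed of characteristic zero. All Hopf algebras, modules and comodules are finite dimensional, and modules are left modules. We write $\Delta(h)=h_1\otimes h_2$, $N^+=N\cap\ker\varepsilon$, and $L_h$, $R_h$ for left and right multiplication by $h$. We abbreviate ``of finite representation type'' to \emph{representation-finite}. We fix an embedding into $\mathbb{C}$ of the subfield of $\kk$ generated by the roots of unity, so that its elements have complex conjugates. Our general references are \cite{ARS,Mon}.

\section{\bf Almost split sequences and the square of the antipode}

Let $H$ be a Hopf algebra with antipode $S$. Choose a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with $\lambda(\Lambda)=1$, and define the character $\alpha$ by $\Lambda h=\alpha(h)\Lambda$. By \cite{Ra2}, for $h,b\in H$ and $f\in\End_\kk(H)$ we have
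\begin{gather}
h=\lambda(S(\Lambda_2)h)\Lambda_1,\qquad \Tr(f)=\lambda(S(\Lambda_2)f(\Lambda_1)),\label{rad1}\\
\lambda(hb)=\alpha(b_1)\lambda(S^2(b_2)h).\label{rad2}
\end{gather}

In this section $H$ is non-semisimple and \emph{pivotal}: there is a group-like element $\omega$ with $S^2(h)=\omega h\omega^{-1}$ for all $h$. The quantum dimension of a module $X$ is $d(X)=\Tr(\omega|_X)$. It is additive on exact sequences and multiplicative on tensor products. As $\omega$ has finite order, $\Tr(\omega^{-1}|_X)=\overline{d(X)}$. Let $V_1,\dots,V_m$ be the simple modules, $P_1,\dots,P_m$ their projective covers, and $\tau$ the Auslander--Reiten translate.

\begin{lem}\label{zeta}
\begin{enumerate}
\item[(1)] $d(P)=0$ for every projective module $P$.
\item[(2)] There is a root of unity $\zeta$ such that $d(\tau X)=\zeta d(X)$ for every non-projective indecomposable module $X$, and $d(\soc P_i)=\zeta^{-1}d(V_i)$ for all $i$.
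\item[(3)] If $H$ is representation-finite, then $\zeta\neq1$.
\end{enumerate}
\end{lem}
\pf (1) The map $P\otimes P^*\rightarrow\kk$, $p\otimes f\mapsto f(\omega p)$, is $H$-linear, and its composite with the coevaluation is $d(P)$. If $d(P)\neq0$, then $\kk$ is a summand of the projective module $P\otimes P^*$, so $H$ is semisimple.

(2) By (\ref{rad2}), a Nakayama automorphism of $H$ sends $\omega$ to $\alpha(\omega)\omega$. The Nakayama functor $\nu$ is the twist by this automorphism or its inverse. So $d(\nu X)=\zeta d(X)$ for all $X$, with $\zeta=\alpha(\omega)^{\pm1}$ independent of $X$. Now $\tau\cong\Omega^2\nu$, and $d(\Omega X)=-d(X)$ by (1). Finally $\nu(\soc P_i)\cong V_i$.

(3) By Riedtmann's theorem \cite{Ri}, the component of the stable Auslander--Reiten quiver that contains $\kk$ is a quotient of $\mathbb{Z}D$ for a simply laced Dynkin diagram $D$. By (1), $d$ is additive on its meshes. If $\zeta=1$, then $d$ is constant on $\tau$-orbits, so it defines a vector in the kernel of the Cartan matrix of $D$. This vector is nonzero because $d(\kk)=1$, whereas the Cartan matrix is invertible. \epf

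We use the fact that in characteristic different from $2$ every representation-finite algebra is \emph{standard} \cite{BGRS,BG}. This means that its category of indecomposable modules is equivalent to the mesh category of its Auslander--Reiten quiver, that is, to the path category modulo the mesh relations. These relations are homogeneous of length two.

\begin{theo}\label{trace}
Let $H$ be pivotal, non-semisimple and representation-finite. Then the algebra $H$ has a derivation $\partial$ such that
$$\Tr(S^2\circ\partial)=(\zeta^{-1}-1)\sum_X|d(X)|^2\neq0,$$
where $X$ runs through the non-projective indecomposable modules.
\end{theo}
\pf Path length in the mesh category gives gradings $\Hom(X,Y)=\bigoplus_{n\geq0}\Hom_n(X,Y)$ for indecomposable $X$ and $Y$, compatible with composition. Hence $H\cong\End_H(\bigoplus_iP_i^{\dim V_i})^{op}$ is a graded algebra $\bigoplus_{n\geq0}H(n)$, in which $H(0)\cong\prod_i\End_\kk(V_i)$ and the positive part is the radical. The multiplicity of $V_i\otimes V_j^*$ in the $H(0)$-bimodule $H(n)$ is $\dim\Hom_n(P_i,P_j)$. Let $\partial$ be multiplication by $n$ on $H(n)$. For $X$ indecomposable put
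$$w(X)=\sum_{i,n}n\,d(V_i)\dim\Hom_n(P_i,X),$$
and extend $w$ additively to direct sums.

The operator $S^2=L_\omega R_{\omega^{-1}}$ is triangular for the grading, and its diagonal part is conjugation by the degree zero component of $\omega$. That conjugation has trace $d(V_i)\overline{d(V_j)}$ on $V_i\otimes V_j^*$. Therefore
\begin{equation}\label{tw}
\Tr(S^2\circ\partial)=\sum_j\overline{d(V_j)}\,w(P_j).
\end{equation}

Let $X$ be non-projective and indecomposable. The arrows of the mesh ending at $X$ form an almost split sequence $0\rightarrow\tau X\rightarrow E_X\rightarrow X\rightarrow0$ whose maps have degree one. So we have exact sequences
$$0\rightarrow\Hom_{n-2}(P_i,\tau X)\rightarrow\Hom_{n-1}(P_i,E_X)\rightarrow\Hom_n(P_i,X)\rightarrow0.$$
Since $d(Y)=\sum_id(V_i)\dim\Hom(P_i,Y)$ for every $Y$, they give
$$w(X)=\big(w(E_X)+d(E_X)\big)-\big(w(\tau X)+2d(\tau X)\big).$$
By Lemma \ref{zeta}, $d(E_X)=(1+\zeta)d(X)$. Thus
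\begin{equation}\label{mesh}
w(X)+w(\tau X)-w(E_X)=(1-\zeta)d(X).
\end{equation}

Multiply (\ref{mesh}) by $\overline{d(X)}$, sum over $X$, and collect the coefficient of each $w(Y)$ on the left. Suppose first that $Y$ is not projective. The multiplicity of $Y$ in $E_X$ equals that of $X$ in $E_{\tau^{-1}Y}$, and projective summands of $E_{\tau^{-1}Y}$ have quantum dimension zero. So the coefficient is the conjugate of
$$d(Y)+d(\tau^{-1}Y)-d(E_{\tau^{-1}Y})=0.$$
A non-simple $P_j$ occurs in $E_X$ only for $X=P_j/\soc P_j$, and then exactly once. Its coefficient is
$$-\overline{d(P_j/\soc P_j)}=\overline{d(\soc P_j)}=\zeta\,\overline{d(V_j)}.$$
A simple $P_j$ has coefficient zero, and in that case $d(V_j)=0$ too. By (\ref{tw}) we obtain $\zeta\Tr(S^2\circ\partial)=(1-\zeta)\sum_X|d(X)|^2$. This is nonzero because $\zeta\neq1$ and $d(\kk)=1$. \epf

\begin{exa}
For Sweedler's four dimensional Hopf algebra, $\zeta=-1$ and the sum has two terms, both equal to $1$. The radical is two dimensional, has degree $2$, and $S^2$ acts on it by $-1$. Both sides of the formula equal $-4$.
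\end{exa}

\section{\bf Traces on coideal subalgebras}

Let $H$ be any Hopf algebra and $N$ a right coideal subalgebra, so that $\Delta(N)\subseteq N\otimes H$. By Skryabin's theorem \cite[Theorem 6.1]{Sk}, $N$ is a Frobenius algebra and $H$ is free as a left and as a right $N$-module. The quotient $Q=H/HN^+=H\otimes_N\kk$ is a coalgebra and a left $H$-module. Its dual
$$Q^*=\{f\in H^*\mid f(hn)=f(h)\varepsilon(n)\ \text{for all}\ h\in H,\ n\in N\}$$
is a left coideal subalgebra of $H^*$, and it is $S^2$-stable if $N$ is. For every $H$-module $X$ there is an isomorphism of $H$-modules
\begin{equation}\label{tensor}
H\otimes_NX\cong Q\otimes X,\qquad h\otimes x\mapsto\overline{h_1}\otimes h_2x,
\end{equation}
with inverse $\overline{h}\otimes x\mapsto h_1\otimes S(h_2)x$.

The proof of the next lemma is a twisted form of the trace argument of Linchenko \cite{Lin}. Recall that $S$ has finite order \cite{Ra1}.

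\begin{lem}\label{coideal}
Suppose that $S^2(N)=N$, and put $\chi(n)=\Tr(L_n\circ S^{-2}|_N)$ for $n\in N$.
\begin{enumerate}
\item[(1)] $\chi(n_1)n_2=\chi(n)1$ for all $n\in N$.
\item[(2)] If $N$ is not semisimple, then $\chi=0$.
\item[(3)] If $N$ is semisimple, then $\chi(1)\neq0$.
\end{enumerate}
\end{lem}
\pf (1) Take a basis $(x_i)$ of $N$ and write $\Delta(x_i)=\sum_jx_j\otimes c_{ji}$. Then $\Delta(c_{jl})=\sum_ic_{ji}\otimes c_{il}$, so $\sum_ic_{il}S^{-1}(c_{ji})=\delta_{jl}$. Write $nS^{-2}(x_j)=\sum_lm_{lj}x_l$. We have
\begin{align*}
n_1S^{-2}(x_i)\otimes n_2&=\sum_j\Delta(nS^{-2}(x_j))\,(1\otimes S^{-1}(c_{ji}))\\
&=\sum_{j,l,r}m_{lj}\,x_r\otimes c_{rl}S^{-1}(c_{ji}).
\end{align*}
Taking the coefficient of $x_i$ and summing over $i$ gives $\chi(n_1)n_2=\sum_jm_{jj}=\chi(n)$.

(2) The set $I=\{x\in N\mid\chi(xN)=0\}$ is a right ideal of $N$. It contains the Jacobson radical of $N$, because $L_x\circ S^{-2}$ is nilpotent for $x$ in the radical. Hence $I\neq0$. For $x\in I$ and $n\in N$, part (1) gives
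$$\chi(x_1n)x_2=\chi(x_1n_1)x_2n_2S(n_3)=\chi(xn_1)S(n_2)=0,$$
so $I$ is a right coideal. Then $IH$ is a nonzero Hopf submodule of $H$, and therefore $IH=H$. This says that $(N/I)\otimes_NH=0$. By freeness $I=N$.

(3) The automorphism $S^{-2}$ permutes the simple components of $N$, and those that are moved contribute zero to its trace. On a stable component it is conjugation by a matrix $u$, which can be scaled to have finite order. That component contributes $\Tr(u)\Tr(u^{-1})=|\Tr(u)|^2\geq0$. The one dimensional component belonging to $\varepsilon$ is stable and contributes $1$. \epf

Passing to $H^{cop}$, we get the same statements for an $S^2$-stable left coideal subalgebra, with $S^2$ in place of $S^{-2}$ and $n_1\chi(n_2)=\chi(n)1$ in (1). Note also that if $N$ is $S^2$-stable and not semisimple, then $H$ is not semisimple. Otherwise $S^2=\mathrm{id}$ and $\chi(1)=\dim N\neq0$.

\begin{lem}\label{vanish}
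Suppose that $H$ is pivotal, $\omega\in N$, and $N$ is not semisimple. Then $\Tr(L_n\circ S^2|_N)=0$ for all $n\in N$.
\end{lem}
\pf For an idempotent $e\in N$ we have $\Tr(R_\omega|_{eN})=\chi(e\omega)=0$. Taking complex conjugates, $\Tr(R_{\omega^{-1}}|_{eN})=0$. Now $L_n\circ S^2=L_{n\omega}R_{\omega^{-1}}$. Each generalized eigenspace of $L_{n\omega}$ on $N$ has the form $eN$, and on it $L_{n\omega}$ is a scalar plus a nilpotent operator commuting with $R_{\omega^{-1}}$. So the trace on each of these spaces is zero. \epf

\section{\bf Separability and coseparability}

We now prove the main theorem. Its third step follows the treatment of Frobenius extensions in \cite{FMS} and the trace method of Benson and Carlson \cite{BC}. Its last step adapts the positivity argument of Etingof, Nikshych and Ostrik \cite[Theorem 2.3]{ENO}.

\begin{theo}\label{main}
Let $H$ be a representation-finite Hopf algebra and $N$ a non-semisimple right coideal subalgebra with $S^2(N)=N$. Put $Q=H/HN^+$.
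\begin{enumerate}
\item[(1)] The trivial module is a direct summand of the $H$-module $Q$. Hence every $H$-module $X$ is a direct summand of $H\otimes_NX$.
\item[(2)] The coalgebra $Q$ is cosemisimple.
\end{enumerate}
\end{theo}
\pf The second sentence of (1) follows from the first by (\ref{tensor}). For (2) it suffices to show that
$$\kappa:=\Tr(S^2|_Q)\neq0.$$
Indeed, $\kappa$ is also the trace of $S^2$ on the left coideal subalgebra $Q^*$, which is then semisimple by Lemma \ref{coideal}(2).

\smallskip
\emph{Step 1: reduction to the pivotal case.} Let $\langle\omega\rangle$ be a cyclic group whose order is that of $S^2$, acting on $H$ through $S^2$. The smash product $\widetilde{H}=H\#\kk\langle\omega\rangle$ is a pivotal Hopf algebra. It is representation-finite, since in characteristic zero each of its modules is a summand of a module induced from $H$. The subalgebra $\widetilde{N}=N\#\kk\langle\omega\rangle$ is a non-semisimple right coideal subalgebra. Moreover $\widetilde{H}\otimes_{\widetilde{N}}\kk\cong Q$ as $H$-modules, with $\omega$ acting by $S^2$. So we may assume that $H$ is pivotal and $\omega\in N$. Then $\kappa=d(Q)$, and $H$ is not semisimple by the remark after Lemma \ref{coideal}.

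\smallskip
\emph{Step 2: proof of} (1). Since $N$ is Frobenius, the space
$$\{x\in N\mid xn=\alpha(n)x\ \text{for all}\ n\in N\}$$
is one dimensional, say with basis $\gamma$. It is a left ideal, so $n\gamma=\beta(n)\gamma$ for a character $\beta$ of $N$. As $H$ is a free right $N$-module and $\Lambda n=\alpha(n)\Lambda$, we can write $\Lambda=t\gamma$ with $t\in H$. Define
$$E:H\rightarrow N,\qquad E(h)=\lambda(S(\gamma_2)h)\gamma_1.$$
For $n\in N$ we have
$$\gamma_1n\otimes\gamma_2=\Delta(\gamma n_1)(1\otimes S(n_2))=\alpha(n_1)\gamma_1\otimes\gamma_2S(n_2).$$
Together with (\ref{rad2}) this gives
\begin{equation}\label{Eright}
E(h)n=\alpha(n_1)\lambda(S^2(n_2)S(\gamma_2)h)\gamma_1=E(hn).
\end{equation}

Let $\partial$ be the derivation of Theorem \ref{trace} and put $f=S^2\circ\partial$. Then $f(ab)=f(a)S^2(b)+S^2(a)f(b)$ for $a,b\in H$. Substitute $\Lambda=t\gamma$ in (\ref{rad1}) and use $S(t_2)S^2(t_1)=\varepsilon(t)$. With $z=S(t_2)f(t_1)$ we get
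$$\Tr(f)=\lambda\big(S(\gamma_2)\,z\,S^2(\gamma_1)\big)+\varepsilon(t)\,\lambda\big(S(\gamma_2)f(\gamma_1)\big).$$
The first term is the trace of the linear map
$$N\rightarrow N,\qquad n\mapsto\lambda\big(S(\gamma_2)zS^2(n)\big)\gamma_1=E(zS^2(n)).$$
By (\ref{Eright}) this map is $L_{E(z)}\circ S^2$, whose trace is zero by Lemma \ref{vanish}. Since $\Tr(f)\neq0$, we conclude that $\varepsilon(t)\neq0$.

This holds for every $t$ with $\Lambda=t\gamma$. If $\beta\neq\varepsilon$, choose $n\in N$ with $\beta(n)=1$ and $\varepsilon(n)=0$. Then $\Lambda=(tn)\gamma$ and $\varepsilon(tn)=0$, a contradiction. So $\beta=\varepsilon$. By freeness, $\overline{h}\mapsto h\gamma$ is an isomorphism of $H$-modules from $Q$ onto $H\gamma$. It sends $\overline{t}$ to $\Lambda$, so $\overline{t}$ spans a trivial submodule of $Q$. The counit of $Q$ is $H$-linear and nonzero on $\overline{t}$, which proves (1).

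\smallskip
\emph{Step 3: multiplicities in induced modules.} Since $\beta=\varepsilon$, for $n\in N$ we have
$$n\gamma_1\otimes\gamma_2=(1\otimes S^{-1}(n_2))\Delta(n_1\gamma)=\gamma_1\otimes S^{-1}(n)\gamma_2.$$
Hence $nE(h)=E(nh)$, and $E$ is a map of $N$-bimodules. By (\ref{rad1}), $h=t_1E(S(t_2)h)$ for all $h\in H$. For an $N$-module $M$, consider the $H$-linear map
$$H\otimes_NM\rightarrow\Hom_N(H,M),\qquad h\otimes m\mapsto\big(u\mapsto E(uh)m\big).$$
It has the left inverse $\varphi\mapsto t_1\otimes\varphi(S(t_2))$, and the two sides have the same dimension, so it is bijective. Consequently the $H$-linear maps $X\rightarrow H\otimes_NM$ are exactly the maps
$$x\mapsto t_1\otimes\phi(S(t_2)x),\qquad\phi\in\Hom_N(X,M).$$
The $H$-linear maps $H\otimes_NM\rightarrow X$ are the maps $h\otimes m\mapsto h\phi'(m)$ with $\phi'\in\Hom_N(M,X)$. The composite of two such maps is the endomorphism $\psi=t_1\circ\phi'\phi\circ S(t_2)$ of $X$. As $S(t_2)\omega t_1=\varepsilon(t)\omega$, we obtain
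\begin{equation}\label{transfer}
\Tr(\omega\psi)=\varepsilon(t)\Tr(\omega\phi'\phi).
\end{equation}

Write $[Z:X]$ for the multiplicity of an indecomposable module $X$ as a direct summand of $Z$. Let $X$ be an indecomposable $H$-module with $d(X)\neq0$. A nilpotent endomorphism $\psi$ of $X$ commutes with $\omega$ and so has $\Tr(\omega\psi)=0$. Thus $\psi\mapsto\Tr(\omega\psi)/d(X)$ is the projection of the local algebra $\End_H(X)$ onto $\kk$. By (\ref{transfer}), $[H\otimes_NM:X]$ is therefore the rank of the pairing
$$\Hom_N(X,M)\times\Hom_N(M,X)\rightarrow\kk,\qquad(\phi,\phi')\mapsto\Tr(\omega\phi'\phi).$$

To compute this rank, decompose $X$ and $M$ into indecomposable $N$-modules $Y$. Since $\omega\in N$, the number $d(Y)=\Tr(\omega|_Y)$ is defined, and $N$-linear maps commute with $\omega$. The pairing vanishes if $\phi$ or $\phi'$ lies in the radical of the category of $N$-modules, as $\phi'\phi$ is then nilpotent. Modulo the radical, it is the direct sum over $Y$ of $d(Y)$ times the trace pairing between matrices of sizes $[M:Y]\times[X:Y]$ and $[X:Y]\times[M:Y]$. Hence
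\begin{equation}\label{mult}
[H\otimes_NM:X]=\sum_{Y,\ d(Y)\neq0}[M:Y]\,[X:Y].
\end{equation}

\smallskip
\emph{Step 4: proof of} (2). Let $X$ run through the indecomposable $H$-modules with $d(X)\neq0$. Let $Y$ run through the indecomposable $N$-modules with $d(Y)\neq0$ that occur as summands of these. Both sets are finite. Form the integer matrix $B=([X:Y])$ and the column vectors $\mathbf{d}=(d(X))$ and $\mathbf{d}'=(d(Y))$. Then $\mathbf{d}=B\mathbf{d}'$.

By (\ref{tensor}), $d(H\otimes_NX)=\kappa\,d(X)$. By (\ref{mult}), this says that
$$BB^{\intercal}\mathbf{d}=\kappa\,\mathbf{d}.$$
Suppose that $\kappa=0$. Since $B$ is real, $B^{\intercal}\mathbf{d}=0$. Hence $\overline{\mathbf{d}}^{\intercal}\mathbf{d}=\overline{\mathbf{d}}^{\intercal}B\mathbf{d}'=0$, which contradicts $d(\kk)=1$. So $\kappa\neq0$. \epf

For Hopf subalgebras the conclusion can be reached from either $H$ or $H^*$.

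\begin{prop}\label{sub}
Let $A$ be a non-semisimple Hopf subalgebra of a Hopf algebra $H$, and put $K=(H/HA^+)^*$.
\begin{enumerate}
\item[(1)] If $H$ or $H^*$ is representation-finite, then $K$ is semisimple.
\item[(2)] If $K$ is semisimple, then every projective $A^*$-module is projective over $H^*$, and every $H$-module $X$ is a direct summand of $H\otimes_AX$.
\end{enumerate}
\end{prop}
\pf The restriction map $H^*\rightarrow A^*$ annihilates $K^+$. By freeness $\dim H^*/H^*K^+=\dim H/\dim K=\dim A$. So
\begin{equation}\label{Astar}
A^*\cong H^*/H^*K^+=H^*\otimes_K\kk
\end{equation}
as $H^*$-modules.

(1) If $H$ is representation-finite, apply Theorem \ref{main}(2). Suppose that $H^*$ is representation-finite and $K$ is not semisimple. Apply Theorem \ref{main}(1) to the right coideal subalgebra $K$ of $(H^*)^{cop}$. By (\ref{Astar}), $\kk$ is a direct summand of the regular $A^*$-module. So $A^*$ is semisimple, and then so is $A$ by the Larson--Radford theorem. This is a contradiction.

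(2) The $K$-module $\kk$ is projective, so $A^*$ is projective over $H^*$ by (\ref{Astar}). By Lemma \ref{coideal}(1) and (3), the map $\chi/\chi(1)$ splits the inclusion $\kk1\subseteq K$ of left $H^*$-comodules, that is, of right $H$-modules. Dually, $\kk$ is a direct summand of the left $H$-module $H/HA^+$. Now use (\ref{tensor}). \epf

\begin{cor}\label{structure}
Let $H$ be a representation-finite Hopf algebra.
\begin{enumerate}
\item[(1)] In an exact sequence $\kk\rightarrow A\rightarrow H\rightarrow B\rightarrow\kk$ of Hopf algebras, $A$ or $B$ is semisimple.
\item[(2)] Every non-semisimple quotient Hopf algebra of $H$ is a projective $H$-module.
\item[(3)] The coradical $H_0$ either is a Hopf subalgebra or generates $H$. The Jacobson radical of $H$ either is a Hopf ideal or contains no nonzero Hopf ideal.
\end{enumerate}
\end{cor}
\pf Part (1) is Proposition \ref{sub}(1) with $K=B^*$. For a non-semisimple quotient $B$, part (2) is Proposition \ref{sub} applied to $B^*\subseteq H^*$.

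(3) Let $A$ be the Hopf subalgebra generated by $H_0$. If $A$ is semisimple, it is cosemisimple and equals $H_0$. Otherwise $A$ is an injective $H$-comodule by Proposition \ref{sub}, because projective and injective modules coincide over a Hopf algebra. It contains the socle $H_0$ of $H$, so $A=H$. Next let $I$ be a Hopf ideal properly contained in the Jacobson radical. By (2), $I$ is a direct summand of the regular module, so $I=0$. \epf

\begin{rem}
The assumption on the characteristic cannot be dropped. In characteristic $p$, the group algebra of a cyclic group of order $p^2$ is representation-finite, and it is an extension of two non-semisimple Hopf algebras.
\end{rem}

\section{\bf Finite representation type and duality}

An element $y$ with $\Delta(y)=y\otimes g+g'\otimes y$, where $g$ and $g'$ are group-like, is a \emph{nontrivial skew-primitive element} if $y\notin\kk(g-g')$. Such elements exist in $H^*$ exactly when there is a non-split extension between two one dimensional $H$-modules.

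Suppose that $H$ has a nontrivial skew-primitive element. By \cite[Proposition 1.8]{AN}, $H$ then contains a Hopf subalgebra $T$ generated by a group-like element $g$ and an element $y$ with
$$\Delta(y)=y\otimes g+1\otimes y,\qquad yg=qgy,\qquad y^n\in\kk(g^n-1),$$
where $q$ is a root of unity of order $n\geq2$. The elements $y^ig^j$ with $0\leq i<n$ and $0\leq j<\operatorname{ord}(g)$ form a basis of $T$. This is a pointed Hopf algebra of rank one. It is non-semisimple and representation-finite, by \cite[Theorem 2.5]{WLZ1} and \cite[Theorem 2.9]{WLZ2}.

We identify $H^*$-modules with right $H$-comodules. For $0\leq j\leq n$ let $M_j$ be the span of the $y^i$ with $i<j$. Since
\begin{equation}\label{binom}
\Delta(y^i)=\sum_{l=0}^i\binom{i}{l}_q\,y^l\otimes g^ly^{i-l},
\end{equation}
each $M_j$ is a right $H$-comodule.

\begin{theo}\label{dual}
Let $H$ be a Hopf algebra with a nontrivial skew-primitive element, and let $T$ be as above. The following are equivalent.
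\begin{enumerate}
\item[(1)] $H$ is representation-finite.
\item[(2)] $H^*$ is representation-finite.
\item[(3)] $H^*$ is a Nakayama algebra.
\item[(4)] The coalgebra $H/HT^+$ is cosemisimple.
\end{enumerate}
If they hold, then $M_n\otimes V$ is the injective hull of $V$ for every non-projective simple comodule $V$.
\end{theo}
\pf Each of (1) and (2) implies (4) by Proposition \ref{sub}(1), and (3) implies (2). Assume (4). By Proposition \ref{sub}(2), every indecomposable $H$-module is a summand of a module induced from one of the finitely many indecomposable $T$-modules. This gives (1), and it remains to prove (3).

As a right comodule, $T=\bigoplus_jM_ng^j$. So $M_n$ is projective over $T^*$, and hence over $H^*$ by Proposition \ref{sub}(2). Multiplication is a surjective comodule map $M_2^{\otimes(n-1)}\rightarrow M_n$, and therefore $M_n$ is a direct summand of $M_2^{\otimes(n-1)}$. Put $C=\kk g$. From $M_2g=gM_2$ and (\ref{binom}) we get
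$$M_2\otimes C\cong C\otimes M_2,\qquad M_{i+1}/M_{i-1}\cong C^{\otimes(i-1)}\otimes M_2\quad(1\leq i\leq n-1).$$
The second isomorphism uses $1+q+\cdots+q^{i-1}\neq0$.

Let $V$ be a non-projective simple comodule. Then $M_2\otimes V$ has composition factors $V$ and $C\otimes V$. Suppose that it is their direct sum. By the first isomorphism and induction, each $M_2^{\otimes r}\otimes V$ is a direct sum of simple comodules $C^{\otimes i}\otimes V$. So the projective comodule $M_n\otimes V$ is semisimple. It contains $V$, which is a contradiction. Thus $M_2\otimes V$ does not split.

It follows that in the composition series $U_i=M_i\otimes V$ of $U_n$, no subquotient $U_{i+1}/U_{i-1}$ splits. This forces $U_n$ to be uniserial. Indeed, let $U$ be a simple subcomodule and let $j$ be minimal with $U\subseteq U_j$. If $j\geq2$, the image of $U$ would split $U_j/U_{j-2}$. So $\soc U_n=U_1$, and the same argument applies to each $U_n/U_i$.

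Now $U_n$ is projective and injective with socle $V$, so it is the injective hull of $V$. Hence all indecomposable injective, equivalently projective, $H^*$-modules are uniserial, and $H^*$ is a Nakayama algebra. \epf

\begin{exa}
The Hopf algebras $\mathcal{N}(md,\xi)$ of Ng and Wang \cite{NW} contain a nontrivial skew-primitive element, and neither they nor their duals have the Chevalley property. Their module categories are $C_2$-equivariantizations of module categories of rank one Hopf algebras, so they are representation-finite. By Theorem \ref{dual}, their duals are Nakayama algebras.
\end{exa}

Applying Theorem \ref{main} to a coideal subalgebra that need not be a Hopf subalgebra, we can also treat copointed Hopf algebras.

\begin{prop}\label{copointed}
Suppose that the coradical $H_0$ of $H$ is a commutative Hopf subalgebra. Then $H$ is representation-finite if and only if $H^*$ is, and in that case both are Nakayama algebras.
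\end{prop}
\pf We may assume that $H\neq H_0$. If $H^*$ is representation-finite, then $H$ has a nontrivial skew-primitive element by \cite[Theorem 1.3]{YLL}. By Theorem \ref{dual}, $H$ is representation-finite and $H^*$ is Nakayama. Now let $H$ be representation-finite. By Theorem \ref{dual} applied to $H^*$, it is enough to find a non-split extension between one dimensional $H$-modules.

Let $H_1$ be the next term of the coradical filtration. The right coinvariants of the Hopf bimodule $H_1/H_0$ form a nonzero space on which the adjoint action of $H_0$ commutes with $S^2$. Choose a common eigenvector, on which $H_0$ acts by a character $\psi$. The projection $H_1\rightarrow H_1/H_0$ has an $H_0$-bimodule splitting that commutes with $S^2$. We obtain $v\in H_1\setminus H_0$ with
$$S^2(v)\in\kk v,\qquad\Delta(v)\in v\otimes1+H_0\otimes H,\qquad av=v\,\psi(a_1)a_2\quad(a\in H_0).$$
The subalgebra $N$ generated by $H_0$ and $v$ is thus an $S^2$-stable right coideal subalgebra. So is $\gr N\subseteq\gr H$, taken with respect to the coradical filtration, and $\gr N$ has a nonzero nilpotent ideal. By Lemma \ref{coideal}, $\Tr(S^{-2}|_N)=\Tr(S^{-2}|_{\gr N})=0$, and $N$ is not semisimple.

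By Theorem \ref{main}, $(H/HN^+)^*$ is semisimple. Its augmentation ideal vanishes on $H_0$ and is therefore nilpotent. So this algebra is $\kk$, and $N=H$. Consequently $vH=Hv$, and $H/vH$ is commutative. Since $H$ is not semisimple it is not commutative, so $\psi\neq\varepsilon$ and $\varepsilon(v)=0$.

Take a non-split extension $X$ of $\kk$ by a simple module $V$. The Fitting decomposition of $X$ under $v$ consists of submodules, so $v$ is nilpotent on $X$. Hence $vV=0$ and $\dim V=1$. \epf

\section{\bf Green rings of pointed Hopf algebras}

Following \cite{KR,WLZ1}, a group datum $\mathcal{D}=(G,\chi,g,\mu)$ consists of a finite group $G$, a linear character $\chi$, a central element $g$ and a scalar $\mu$. It is required that $\chi^n=1$ or $\mu(g^n-1)=0$, where $n\geq2$ is the order of $\chi(g)$. The Hopf algebra $H_{\mathcal{D}}$ is generated by $G$ and $y$, with
$$y^n=\mu(g^n-1),\qquad yh=\chi(h)hy\quad(h\in G),\qquad\Delta(y)=y\otimes g+1\otimes y.$$
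Krop and Radford \cite[Theorem 1]{KR} proved that these are exactly the pointed Hopf algebras of rank one. Rank one means that $H$ is generated by $H_1$ and that $\dim H_1=2\dim H_0$.

\begin{theo}\label{pointed}
A finite dimensional pointed Hopf algebra is representation-finite if and only if it is a group algebra or is isomorphic to $H_{\mathcal{D}}$ for a group datum $\mathcal{D}$.
\end{theo}
\pf The algebras listed are representation-finite by \cite{WLZ1,WLZ2}. Conversely, let $H$ be pointed and representation-finite, with group $G$ of group-like elements, and suppose that $H\neq\kk G$. By the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mon}, $H$ has a nontrivial skew-primitive element, so Theorem \ref{dual} applies.

For each $h\in G$, the subcomodule $M_nh\cong M_n\otimes\kk h$ of $H$ is injective and uniserial with socle $\kk h$. These socles are independent, so the sum of the $M_nh$ is direct. The sum is injective and contains the socle $\kk G$ of $H$. Therefore
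$$H=\bigoplus_{h\in G}M_nh.$$
The term $H_1$ is the second term of the socle series of the comodule $H$, so $H_1=\kk G\oplus y\kk G$. It has dimension $2|G|$ and generates $H$. Thus $H$ has rank one. \epf

Let $r(H)$ be the Green ring of $H$, and let $r_{st}(H)$ be its quotient by the ideal spanned by the projective modules. Define the Dickson polynomials by $F_1=1$, $F_2=z$ and $F_i=zF_{i-1}-aF_{i-2}$.

\begin{cor}\label{green}
Let $H$ be any non-semisimple pointed Hopf algebra of finite representation type, and write $H\cong H_{\mathcal{D}}$. Put $\overline{G}=G$ if $\mu(g^n-1)=0$, and $\overline{G}=G/\langle g^n\rangle$ otherwise. Let $a\in r(\kk\overline{G})$ be the class of the character $\chi^{-1}$.
\begin{enumerate}
\item[(1)] The ring $r(H)$ is commutative, and its Jacobson radical is a principal ideal.
\item[(2)] $r_{st}(H)\cong r(\kk\overline{G})[z]/(F_n(a,z))$.
\item[(3)] $\mathbb{C}\otimes_{\mathbb{Z}}r_{st}(H)$ is a group-like algebra and a bi-Frobenius algebra.
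\end{enumerate}
\end{cor}
\pf Theorem \ref{pointed} reduces the statements to rank one. If $\mu(g^n-1)=0$, they are proved in \cite[Sections 4--6]{WLZ1}. Otherwise (1) is proved in \cite{WLZ2}. It is also shown in \cite[Section 7]{WLZ2} that $r_{st}(H)$ is the stable Green ring of the quotient $H_{\overline{\mathcal{D}}}$, where $\overline{\mathcal{D}}=(\overline{G},\chi,g,0)$. So (2) and (3) follow from the first case. \epf

Part (3) answers the closing question of \cite{WLZ1} affirmatively.

Two questions remain open here. We do not know whether every non-semisimple Hopf algebra of finite representation type in characteristic zero has a nontrivial skew-primitive element. Nor do we know whether such a Hopf algebra is always a Nakayama algebra. By Theorem \ref{dual}, applied first to $H$ and then to $H^*$, a positive answer to the first question would settle the second and would make finite representation type self-dual in general.

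\end{document}
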